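\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[T1]{fontenc}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}

\newcommand{\PRO}{\mathbb{P}}
\newcommand{\ER}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\mD}{\mathcal{D}}
\newcommand{\RV}{\mathcal{RV}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\step}[1]{\par\medskip\noindent\textit{#1}}

\begin{document}

\title{Universality of first passage times over arbitrary\\ moving boundaries for L\'evy processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the probability $p(T)$ that a L\'evy process stays below a moving boundary up to time $T$. No domain of attraction is assumed, and the boundary may be any function.

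Two such problems are called equivalent if their one-dimensional marginals agree asymptotically. Our main result states that, for non-degenerate problems, $p$ is determined up to a slowly varying factor by the equivalence class if and only if $\int_0^Tp(t)\,\dd t=O(Tp(T))$. In particular, every survival exponent smaller than one is universal, and one is the exact threshold. Under the same condition the conditioned process converges, and an integral test guarantees that a change of the boundary alters only the constant in the asymptotics.
\end{abstract}

\section{Introduction and main results}\label{sec:intro}

Let $(X(t))_{t\ge0}$ be a real L\'evy process and let $f:(0,\infty)\to(-\infty,\infty]$ be any function, the moving boundary. We are interested in the survival probability
\[
p_f^X(T):=\PRO\left(X(t)\le f(t),\ 0<t\le T\right),\qquad\text{as }T\to\infty .
\]
If it is regularly varying with index $-\theta$, we write $p^X_f\in\RV(-\theta)$ and call $\theta$ the \textit{survival exponent}. Surveys of this type of problem are \cite{AurSim} and \cite{BMS}.

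\medskip
For a \textit{constant} boundary, fluctuation theory reduces the problem to the one-dimensional marginals of $X$. Under Spitzer's condition, $\PRO(X(t)>0)\to\rho\in(0,1)$, one has $p_1^X\in\RV(-\rho)$; see \cite{Rog} or \cite[Theorem VI.18]{bertoin}.

For \textit{moving} boundaries no comparable formula is available, and the problem has been treated class by class. For Brownian motion and sufficiently regular $f$, the order $T^{-1/2}$ is preserved exactly when
\begin{equation}\label{eq:uch}
\int_1^\infty |f(t)|\,t^{-3/2}\,\dd t<\infty ,
\end{equation}
see \cite{Uch}. After the work of Greenwood and Novikov \cite{GreNov}, Aurzada, Kramm and Savov \cite{AKS} asked which boundaries leave the polynomial order unchanged for a general L\'evy process, and they treated $1\pm t^\gamma$ with $\gamma<1/2$. Write $X\in\mD(\alpha,\rho)$ if $X(t)/c(t)$ converges in law to $Z(1)$, where $Z$ is strictly stable with index $\alpha$ and positivity parameter $\rho$. For such processes with $\alpha<1$, Aurzada and Kramm \cite{AK} obtained the order $T^{-\rho+o(1)}$ for all $\gamma<1/\alpha$. For asymptotically stable random walks this was sharpened in \cite{DW} and then by Denisov, Sakhanenko and Wachtel \cite{DSW}, who proved regular variation whenever $f(t)=o(c(t))$. Boundaries of the order of the fluctuations change the exponent. Square-root boundaries for random walks with somewhat more than two moments are studied in \cite{Brei,GP,DSTW}.

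\medskip
Each of these results compares the given problem with a solvable one, namely a constant boundary or Brownian motion below a square-root boundary. In this paper we determine when such a comparison is valid, without assuming that either problem is solvable or has a scaling limit.

We call a pair $(X,f)$ \textit{admissible} if $X$ is not deterministic and $p^X_f(T)>0$ for all $T$. Let $d(\xi,\xi'):=\sup_y|\PRO(\xi\le y)-\PRO(\xi'\le y)|$. Two admissible pairs $(X,f)$ and $(Y,g)$ are \textit{equivalent} if there are $\beta(t)>0$ and $\mu(t)\in\mathbb R$ such that, as $t\to\infty$,
\begin{align}
\sup_{t/\lambda\le s\le\lambda t}d\big(X(s),\,\beta(t)Y(s)+\mu(t)s\big)&\to0\quad\text{for every }\lambda>1,\label{eq:E1}\\
\PRO(X(t)\le f(t))-\PRO(Y(t)\le g(t))&\to0.\label{eq:E2}
\end{align}
This is an equivalence relation. Condition (\ref{eq:E1}) holds if $Y=X$, if $d(X(t),Y(t))\to0$, or if $X$ and $Y$ are attracted to the same stable law. We also set
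\[
A_f(s,t):=\{X(v)\le f(v),\ s<v\le t\},\qquad p^X_f(s,t):=\PRO(A_f(s,t)),
\]
and we drop the indices $X$ and $f$ when they are clear.

\medskip
Our main result is the following.

\begin{thm}\label{thm:main}
For an admissible pair $(X,f)$ the following are equivalent.
\begin{enumerate}[(a)]
\item $\int_0^Tp(t)\,\dd t=O(Tp(T))$, as $T\to\infty$.
\item There is a $\lambda>1$ with $\liminf_{t\to\infty}p(t,\lambda t)>1/\lambda$.
\item $\liminf_{t\to\infty}\PRO(X(t)\le f(t))>0$, and $p^Y_g/p^X_f$ is slowly varying for every pair $(Y,g)$ equivalent to $(X,f)$.
\end{enumerate}
\end{thm}

By Karamata's theorem, a function in $\RV(-\theta)$ satisfies (a) if and only if $\theta<1$. This gives a dichotomy.

\begin{cor}\label{cor:rv}
Let $(X,f)$ be admissible with $p^X_f\in\RV(-\theta)$. If $\theta<1$, then $p^Y_g\in\RV(-\theta)$ for every equivalent pair $(Y,g)$. If $\theta\ge1$ and $\liminf_{t\to\infty}\PRO(X(t)\le f(t))>0$, then this fails for some equivalent pair.
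\end{cor}

Next we turn to \textit{exact asymptotics}. For asymptotically stable walks and monotone $f$, it is shown in \cite{DSW} that $p_f/p_1$ has a positive finite limit if $\sum_n|f(n)|/(nc(n))<\infty$, under an additional local condition on the renewal function of the ladder heights. We prove such a test for a general process and a general reference boundary. Let $Q(\xi,x):=\sup_y\PRO(y\le\xi\le y+x)$ be the concentration function and let $(\FF_t)$ be the natural filtration of $X$.

\begin{thm}\label{thm:exact}
Let $(X,f)$ be admissible and satisfy (a).
\begin{enumerate}[(i)]
\item For every $t$, the restriction of $\PRO(\,\cdot\mid A_f(0,T))$ to $\FF_t$ converges in total variation as $T\to\infty$.
\item Let $(X,g)$ be admissible and $f-\Delta\le g\le f+\Delta$ on $(1,\infty)$, where $\Delta\ge0$ is nondecreasing and
\begin{equation}\label{eq:test}
\int_1^\infty Q\big(X(\eps t),\Delta(t)\big)\,\frac{\dd t}{t}<\infty\quad\text{for every }\eps>0 .
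\end{equation}
Then $p_g(T)/p_f(T)$ converges to a limit in $(0,\infty)$.
\end{enumerate}
\end{thm}

The next corollary illustrates the two theorems. If $X$ has the triplet $(b,\sigma^2,\nu)$, put
\[
G(x)=G_X(x):=\frac{\sigma^2}{x^2}+\int_{\mathbb R}\Big(1\wedge\frac{y^2}{x^2}\Big)\nu(\dd y),\qquad x>0 .
\]

\begin{cor}\label{cor:ex}
Let $(X,f)$ be admissible.
\begin{enumerate}[(i)]
\item Let $\PRO(X(t)>0)\to\rho\in(0,1)$. If $\PRO(X(t)>f(t))\to\rho$, then $p_f\in\RV(-\rho)$. If $|f|\le\Delta$ on $(1,\infty)$ with $\Delta$ nondecreasing and $\int_1^\infty\Delta(t)t^{-3/2}\dd t<\infty$, then $p_f/p_1$ has a limit in $(0,\infty)$. For $X\in\mD(\alpha,\rho)$ it suffices that $\int^\infty\Delta(t)/(tc(t))\,\dd t<\infty$.
\item If $\liminf_{x\to\infty}\nu((-\infty,-x])/G(x)>0$ and $\liminf_{t\to\infty}\PRO(X(t)\le f(t))>0$, then (a) holds.
\item Let $X\in\mD(\alpha,\rho)$, let the limit $Z$ have negative jumps, and let $f(t)/c(t)\to z\in\mathbb R$. Then $p_f\in\RV(-\theta)$, where $\theta\in[0,1)$ depends only on $Z$ and $z$.
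\end{enumerate}
\end{cor}

Part (i) contains the theorems of \cite{AK}, with exact asymptotics and for all $\alpha\in(0,2]$. It also shows that, for monotone $|f|$, the Brownian test (\ref{eq:uch}) is sufficient under Spitzer's condition alone.

The threshold in Theorem \ref{thm:main} has a simple explanation. A jump that is large enough to protect the path until time $T$ is invisible in the marginals if its rate is $o(1/T)$. Such a jump contributes about $o(1/T)\int_0^Tp(t)\,\dd t$ to the survival probability. A one-jump obstruction of this kind was noted for square-root boundaries in \cite{DSTW}. Theorem \ref{thm:main} says that there is no other obstruction.

\begin{rem}
The main tool is a reverse H\"older inequality, which takes the place of the Wiener--Hopf factorisation. It rests on an $L^r$ version of the symmetry argument behind the maximal correlation of partial sums in \cite{DKS}. From it we deduce that the conditioned process forgets its past. General results on such a loss of memory, as in \cite{CV,Oca}, assume Doeblin and Harnack type conditions. No such condition is assumed here.
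\end{rem}

\begin{rem}
We do not determine the asymptotics when (a) fails. The test (\ref{eq:test}) is sharp for Brownian motion by (\ref{eq:uch}), but we do not claim that it is necessary in general.
\end{rem}

We collect the standard facts that will be used. For each rational $y$, choose a countable subset of $\{v\in(s,t]:f(v)<y\}$ that is dense in this set from the right. By right-continuity, these countably many times determine $A_f(s,t)$, which is therefore measurable. Independent increments are associated \cite{ass}, so any two such events are positively correlated, also for different boundaries. In particular, as in \cite{AKS},
\begin{equation}\label{eq:ass}
p(s,T)\ge p(s,t)\,p(t,T),\qquad s\le t\le T.
\end{equation}

Unless $X$ is deterministic, $G$ is positive and continuous and decreases to $0$. For $x>0$ we have $X(t)=m_xt+M(t)+J(t)$. Here $J$ is the compound Poisson process of the jumps exceeding $x$ in modulus, and $M$ is an independent martingale. Kolmogorov's inequality gives
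\begin{equation}\label{eq:trunc}
\PRO\Big(\sup_{s\le t}|X(s)-m_xs|>x/2\Big)\le4tG(x).
\end{equation}
The concentration inequality for infinitely divisible laws \cite[Chapter III]{Petrov} states that, with an absolute constant $C$,
\begin{equation}\label{eq:conc}
Q(X(t),Lx)\le CL\,(tG(x))^{-1/2},\qquad L\ge1 .
\end{equation}
Finally, conditioning on the increments after time $t$ shows that
\begin{equation}\label{eq:shift}
p_{f+x}(t,T)-p_f(t,T)\le Q(X(t),x).
\end{equation}

\medskip
Theorem \ref{thm:main} is proved in Section \ref{sec:main}, and Theorem \ref{thm:exact} and Corollary \ref{cor:ex} in Section \ref{sec:exact}. Both sections rely on four lemmas whose proofs are postponed to Section \ref{sec:aux}. The constant $C$ may change from line to line.

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

Define
\[
\phi_{s,t}:=\PRO(A(s,t)\mid X(t)),\qquad h_{t,T}(y):=\PRO(y+X(v-t)\le f(v),\ t<v\le T),
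\]
and $H_{t,T}:=h_{t,T}(X(t))$. The function $h_{t,T}$ is nonincreasing, and the Markov property gives $p(s,T)=\ER[\phi_{s,t}H_{t,T}]$. We will work with the following quantitative form of (b): for some $c_0,\theta\in(0,1)$,
\begin{equation}\label{eq:H}
p(1)\ge c_0\quad\text{and}\quad p(t,T)\ge c_0(t/T)^\theta,\qquad1\le t\le T .
\end{equation}

The first lemma contains the reverse H\"older inequalities.

\begin{lemma}\label{lem:holder}
Let $c_0,\theta\in(0,1)$, $r\in(1,\infty)$ and $q\in(1,1/\theta)$. There is a $C$, depending only on these numbers, such that the following holds.
\begin{enumerate}[(i)]
\item Let $s\ge0$ and $s':=s\vee1$. If $p(s,s')\ge c_0$ and $p(s,t)\ge c_0(v/t)^\theta p(s,v)$ for $s'\le v\le t$, then $\|\phi_{s,t}\|_r\le Cp(s,t)$ for all $t\ge s'$.
\item If (\ref{eq:H}) holds, then (i) applies to every $s\ge0$, and $\|H_{t,T}\|_q\le Cp(t,T)$ for $1\le t\le T$.
\end{enumerate}
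\end{lemma}

The second lemma describes the loss of memory.

\begin{lemma}\label{lem:memory}
Let $(X,f)$ be admissible and satisfy (\ref{eq:H}). For every $\eta>0$ there is a $\Lambda>1$ such that, whenever $s\ge0$, $t\ge s\vee1$ and $T\ge u\ge\Lambda t$,
\begin{align}
\sup_{E\in\FF_t}\big|\PRO(E\mid A(s,T))-\PRO(E\mid A(s,u))\big|&\le\eta,\label{eq:tv}\\
\Big|\frac{p(T)}{p(u)}\cdot\frac{p(t,u)}{p(t,T)}-1\Big|&\le\eta.\label{eq:local}
\end{align}
\end{lemma}

The third lemma says that on time windows of bounded ratio only the marginals matter.

\begin{lemma}\label{lem:window}
If $(X,f)$ and $(Y,g)$ are equivalent, then $p^X_f(t,\lambda t)-p^Y_g(t,\lambda t)\to0$, as $t\to\infty$, for every $\lambda>1$.
\end{lemma}

The last lemma measures the effect of rare jumps.

\begin{lemma}\label{lem:jump}
Let $W$ be a L\'evy process and $J$ an independent compound Poisson process with total rate $\eps$, whose jumps in $(-\infty,-x]$ have rate $\eps'$. Put $I(T):=\int_0^Tp^W(t)\,\dd t$. Then
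\[
p^{W+J}(T)\le p^W(T)+\eps I(T).
\]
If $\PRO(W(t)\le f(t))\ge a>0$ for all $t\in(0,T]$ and $8TG_W(x)\le a$, then also
\[
p^{W+J}(T)\ge\tfrac12\eps'e^{-\eps T}I(T).
\]
\end{lemma}

We now prove the theorem.

\step{1st Step: (b) implies (\ref{eq:H}) and (a).}
There are $t_0\ge1$ and $\theta\in(0,1)$ with $p(t,\lambda t)\ge\lambda^{-\theta}$ for $t\ge t_0$. By (\ref{eq:ass}), the bound (\ref{eq:H}) holds with $c_0=p(t_0)\lambda^{-\theta}$. Using (\ref{eq:ass}) again, we get $p(t)\le c_0^{-1}(T/t)^\theta p(T)$ for $1\le t\le T$. Integration gives (a).

\step{2nd Step: (a) implies (b).}
Let $I(T):=\int_0^Tp(t)\,\dd t$ and choose $K>1$ with $I(T)\le KTp(T)$ for $T\ge1$. Then $(\ln I)'(T)\ge1/(KT)$ almost everywhere. Hence, for $1\le t\le T$,
\[
KTp(T)\ge I(T)\ge(T/t)^{1/K}I(t)\ge(T/t)^{1/K}\,tp(t).
\]
So Lemma \ref{lem:holder}(i) applies with $s=0$ and $\theta=1-1/K$. Take $q\in(1,1/\theta)$ and let $r$ be its conjugate exponent. Since $H_{t,T}\le1$,
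\[
K^{-1}(t/T)^\theta p(t)\le p(T)\le\|\phi_{0,t}\|_r\|H_{t,T}\|_q\le Cp(t)\,p(t,T)^{1/q}.
\]
Thus $p(t,\lambda t)\ge C^{-1}\lambda^{-\theta q}$ for all $t\ge1$. As $\theta q<1$, this gives (b) for large $\lambda$.

\step{3rd Step: (b) implies (c).}
We have $\PRO(X(t)\le f(t))\ge p(t/\lambda,t)$, which gives the first assertion. Let $(Y,g)$ be equivalent to $(X,f)$. By Lemma \ref{lem:window} it satisfies (b), so both pairs satisfy (\ref{eq:H}). Put $R:=p^Y_g/p^X_f$, fix any $\lambda>1$ and $\eta\in(0,1)$, and take a $\Lambda$ for which Lemma \ref{lem:memory} holds for both pairs. By (\ref{eq:local}), for $u\ge\Lambda$ the ratio $R(\lambda u)/R(u)$ is within a factor $(1+\eta)/(1-\eta)$ of
\[
\frac{p^Y_g(u/\Lambda,\lambda u)}{p^X_f(u/\Lambda,\lambda u)}\cdot\frac{p^X_f(u/\Lambda,u)}{p^Y_g(u/\Lambda,u)} .
\]
These four probabilities are bounded away from zero, so the expression tends to $1$ by Lemma \ref{lem:window}. Since $\eta$ was arbitrary, $R$ is slowly varying.

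\step{4th Step: a small perturbation when (a) fails.}
Let $(W,f)$ be an admissible pair that violates (a) and has $a:=\inf_{t>0}\PRO(W(t)\le f(t))>0$. Fix $\eta\in(0,1/200)$. For large $T$ choose $x$ with $G_W(x)=a/(400T)$. Let $J$ be an independent compound Poisson process with jumps $x$ and $-x$, each at rate $\eps:=\eta/T$. We claim that
\begin{equation}\label{eq:invisible}
\sup_{t>0}d\big(W(t)+J(t),W(t)\big)\le C(\eta/a)^{1/3}
\end{equation}
with an absolute constant, and that there are arbitrarily large $T$ with
\begin{equation}\label{eq:visible}
\frac{p^{W+J}(48T)}{p^{W+J}(T)}\ge2\,\frac{p^W(48T)}{p^W(T)} .
\end{equation}

To prove (\ref{eq:invisible}), let $\delta:=(\eps/G_W(x))^{1/3}=(400\eta/a)^{1/3}$. If $\eps t\le\delta$, then $\PRO(J(t)\ne0)\le2\delta$. Otherwise let $L:=(\eps t/\delta)^{1/2}>1$. By Chebyshev's inequality and (\ref{eq:conc}), the distance is at most
\[
\PRO(|J(t)|>Lx)+Q(W(t),Lx)\le2\delta+C\delta .
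\]

To prove (\ref{eq:visible}), let $\Phi(T):=\int_0^Tp^W(t)\,\dd t\,/\,(Tp^W(T))\ge1$. Since $e^{-96\eta}\ge1/2$, Lemma \ref{lem:jump} gives
\[
\frac{p^{W+J}(48T)}{p^{W+J}(T)}\ge\frac{\eta\Phi(T)}{4(1+2\eta\Phi(T))}\ge\frac{1\wedge\eta\Phi(T)}{12}.
\]
Suppose that (\ref{eq:visible}) fails for all large $T$. Then $p^W(48T)/p^W(T)\ge(1\wedge\eta\Phi(T))/24$, and therefore
\[
\Phi(48T)\le\frac{\Phi(T)+47}{48}\cdot\frac{p^W(T)}{p^W(48T)}\le\frac{\Phi(T)+47}{2\,(1\wedge\eta\Phi(T))}\le\frac{\Phi(T)}2+\frac{24}\eta .
\]
As $\Phi$ is locally bounded, it is then bounded. This contradicts the failure of (a).

\step{5th Step: (c) implies (a).}
Suppose that $(X,f)$ satisfies (c) but not (a). Every equivalent pair also satisfies (c). By Lemma \ref{lem:window} and the first two steps, every equivalent pair also violates (a). For an admissible pair, the first part of (c) gives $\inf_{t>0}\PRO(X(t)\le f(t))>0$.

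We may assume that $\ER X(1)^2=\infty$. Indeed, otherwise let $X^\circ$ have the triplet $(0,1,|y|^{-3}\mathbf 1_{\{|y|>1\}}\dd y)$. It has infinite variance and, like $X$, is attracted to the normal law. Put $f^\circ:=\infty$ on $(0,1]$, and for $t>1$ define $f^\circ(t)$ by $\PRO(X^\circ(t)\le f^\circ(t))=\PRO(X(t)\le f(t))$. Then $f^\circ$ is bounded below on bounded sets, while $X^\circ(1)$ is unbounded below. Hence $(X^\circ,f^\circ)$ is admissible and equivalent to $(X,f)$, and we use it instead.

Now $x^2G(x)\to\infty$, so (\ref{eq:conc}) gives $Q(X(t),K\sqrt t)\to0$ for every $K$. Consequently, if $W$ is the sum of $X$ and an independent symmetric compound Poisson process with bounded jumps, then $d(W(t),X(t))\to0$. The pair $(W,f)$ is then admissible and equivalent to $(X,f)$.

Put $Y_0:=X$ and define $Y_n:=Y_{n-1}+J_n$ by applying the 4th step to $W=Y_{n-1}$. First choose $\eta_n$ so small that the bound in (\ref{eq:invisible}) is at most $2^{-n}$. Then choose $T_n\ge n$ satisfying (\ref{eq:visible}) and so large that
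\[
\frac{p^{Y_{n-1}}(48T_n)}{p^{Y_{n-1}}(T_n)}\ge\frac34\,\frac{p^X(48T_n)}{p^X(T_n)}
\quad\text{and}\quad
96\,T_j\frac{\eta_n}{T_n}\le\frac{2^{-n}}{100}\,p^{Y_j}(48T_j),\quad1\le j<n .
\]
The first requirement can be met because of (c).

The rates are summable, so $Y:=X+\sum_nJ_n$ is a L\'evy process and $(Y,f)$ is admissible. Since $d(Y(t),X(t))\le2^{-n}+d(Y_n(t),X(t))$ for every $n$, this pair is equivalent to $(X,f)$. The probability that some $J_n$ with $n>j$ jumps by time $48T_j$ is at most $p^{Y_j}(48T_j)/100$. Hence, for every $j$,
\[
\frac{p^Y(48T_j)}{p^Y(T_j)}\ge\frac{99}{101}\cdot\frac32\cdot\frac{p^X(48T_j)}{p^X(T_j)} .
\]
So $p^Y/p^X$ is not slowly varying, which contradicts (c). \qed

\section{Proof of Theorem \ref{thm:exact} and Corollary \ref{cor:ex}}\label{sec:exact}

\begin{proof}[Proof of Theorem \ref{thm:exact}]
Part (i) is (\ref{eq:tv}) with $s=0$. For part (ii) we work through dyadic time intervals, as in \cite{DSW}, and exchange $f$ for $g$ on one interval at a time.

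\step{1st Step: a concentration bound in the tail.}
Let $S=S_0+\xi_1+\dots+\xi_m$, with independent summands, identically distributed $\xi_i$ and $m\ge2$. Let $L$ be a left half-line, $I\subseteq L$ an interval of length at most $\delta$, and $\pi:=\PRO(S\in L)$. We claim that
\begin{equation}\label{eq:tail}
\PRO(S\in I)\le(m+1)\,Q(\xi_1,\delta)\,\pi^{1-1/m}.
\end{equation}
We may assume $0<\pi<1$. Choose $y$ with $\PRO(\xi_1<y)\le\pi^{1/m}\le\PRO(\xi_1\le y)$. If $S\in I$, then either $\xi_2,\dots,\xi_m<y$, or $S-\xi_i+y\in L$ for some $i$. The first event has probability at most $\pi^{1-1/m}$. So has each of the others, because $\PRO(S-\xi_i+y\in L)\,\PRO(\xi_i\le y)\le\pi$. Each of these $m+1$ events leaves one $\xi_i$ free. Conditioning on the remaining summands gives (\ref{eq:tail}).

\step{2nd Step: one dyadic interval.}
Let $\delta_k:=\Delta(2^{k+1})$ and $Q_k:=Q(X(2^{k-1}/m),\delta_k)$. For $t\in[2^{k+1},2^{k+2}]$ we have $Q_k\le Q(X(t/(8m)),\Delta(t))$. Hence (\ref{eq:test}) gives $\sum_kQ_k<\infty$ for every $m$. In particular, $Q(X(t),\Delta(\lambda t))\to0$ for every $\lambda$. By (\ref{eq:shift}) the boundary $f\wedge g$ satisfies (b), and by association $(X,f\wedge g)$ is admissible. Therefore all boundaries above $f\wedge g$ satisfy (\ref{eq:H}) with the same $c_0$ and $\theta$. Fix $q\in(1,1/\theta)$, and fix $m$ so large that $\beta:=(1-1/m)^2>1/q$.

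Let $k\ge1$ and $t:=2^{k-1}$. Let $e$ and $e'$ be boundaries above $f\wedge g$ that agree on $(0,2t]$ and satisfy $e-\delta_k\le e'\le e$. We show that, uniformly in $k$ and $T$,
\begin{equation}\label{eq:block}
0\le p_e(T)-p_{e'}(T)\le CQ_k\,p_e(T).
\end{equation}
We may assume $T>2t$. In the rest of this step $p$, $A$, $\phi$, $h$ and $H$ refer to $e$. Put $L_y:=\{h_{2t,T}>y\}$ and $\hat\PRO:=\PRO(\,\cdot\mid A(0,t))$. The difference in (\ref{eq:block}) is at most
\begin{align*}
&\ER\big[h_{2t,T}(X(2t))-h_{2t,T}(X(2t)+\delta_k);A(0,t)\big]\\
&\qquad=p(t)\int_0^\infty\hat\PRO\big(X(2t)\in L_y,\ X(2t)+\delta_k\notin L_y\big)\,\dd y .
\end{align*}
By H\"older's inequality and Lemma \ref{lem:holder} with $r=m$,
\[
\hat\PRO(X(2t)\in L_y)=\ER[\phi_{0,t};H_{2t,T}>y]/p(t)\le C\,\PRO(H_{2t,T}>y)^{1-1/m}.
\]
Apply (\ref{eq:tail}) under $\hat\PRO$, with $S_0=X(t)$ and increments of length $t/m$. Since $\beta q>1$, the difference is at most
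\[
CQ_k\,p(t)\int_0^\infty\PRO(H_{2t,T}>y)^\beta\,\dd y\le CQ_k\,p(t)\|H_{2t,T}\|_q\le CQ_k\,p(t)\,p(2t,T).
\]
Now (\ref{eq:block}) follows from $p(t)p(t,2t)p(2t,T)\le p(T)$ and (\ref{eq:H}).

\step{3rd Step: summation.}
Let $g_k:=g$ on $(0,2^k]$ and $g_k:=f$ on $(2^k,\infty)$. Apply (\ref{eq:block}) with $e=g_k\vee g_{k+1}$ and $e'\in\{g_k,g_{k+1}\}$. For large $k$ this gives $|\ln p_{g_{k+1}}(T)-\ln p_{g_k}(T)|\le CQ_k$ for all $T$. Since $p_{g_k}(T)=p_g(T)$ for $2^k\ge T$, the functions $\ln(p_{g_k}/p_f)$ converge uniformly to $\ln(p_g/p_f)$. For fixed $k$ and $T\ge2^k$,
\[
\frac{p_{g_k}(T)}{p_f(T)}=\frac{\PRO(A_g(0,2^k)\mid A_f(2^k,T))}{\PRO(A_f(0,2^k)\mid A_f(2^k,T))}.
\]
By (\ref{eq:tv}) with $s=t=2^k$, numerator and denominator converge as $T\to\infty$. Their limits are positive by association. Hence $\ln(p_g/p_f)$ has a finite limit.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:ex}]
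(i) By (\ref{eq:conc}) we have $Q(X(t),x)\le C(1+x)t^{-1/2}$, with $C$ depending on $X$. So $\PRO(X(t)>1)\to\rho$, and the first assertion follows from Corollary \ref{cor:rv} applied to $(X,1)$. For $X\in\mD(\alpha,\rho)$, the local limit theorems in \cite[Section 8.4]{BGT} give $Q(X(t),x)\le C(1+x)/c(t)$ for large $t$. The other two assertions thus follow from Theorem \ref{thm:exact}, with reference boundary $1$ and with $\Delta+1$ in place of $\Delta$.

(ii) Let $a:=\inf_{t>0}\PRO(X(t)\le f(t))>0$. For large $T$ choose $x$ with $G(x)=a/(16T)$. Let $J$ consist of the jumps of $X$ in $(-\infty,-x]$ and put $W:=X-J$. The rate $\eps$ of $J$ satisfies $1/C\le\eps T\le a/16$. Hence $\PRO(W(t)\le f(t))\ge a/2\ge8TG_W(x)$ for $t\le T$. The two bounds of Lemma \ref{lem:jump} give
\[
\int_0^Tp^X(t)\,\dd t\le2\int_0^Tp^W(t)\,\dd t\le CTp^X(T).
\]

(iii) Let $g:=\infty$ on $(0,1]$ and $g(t):=zt^{1/\alpha}$ for $t>1$. The pair $(Z,g)$ is admissible and equivalent to $(X,f)$, and it satisfies (a) by (ii). For this pair, scaling gives $p(t,\lambda t)=p(\lambda)$ for $t,\lambda\ge1$. By (\ref{eq:local}), the quotient of $p(\lambda u)/p(u)$ and $p(\lambda\Lambda)/p(\Lambda)$ tends to $1$ as $\Lambda\to\infty$, uniformly in $u\ge\Lambda$. So $p(\lambda u)/p(u)$ has a positive limit for every $\lambda\ge1$, and $p^Z_g\in\RV(-\theta)$ for some $\theta\ge0$. By (a) we have $\theta<1$, and Corollary \ref{cor:rv} applies.
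\end{proof}

\section{A L\'evy process below an arbitrary boundary}\label{sec:aux}

It remains to prove Lemmas \ref{lem:holder}--\ref{lem:jump}.

\subsection{Reverse H\"older inequalities}

\begin{proof}[Proof of Lemma \ref{lem:holder}]
Each of the two bounds involves only one of the exponents, so in this proof $r$ and $q$ denote conjugate exponents.

\step{1st Step: two smoothing inequalities.}
Let $n\in\mathbb N$ and let $\phi=\varphi(X(t))\ge0$. Write $X(nt)=\xi_1+\dots+\xi_n$ with increments of length $t$. By symmetry,
\[
\ER[\phi\mid X(nt)]=\ER\Big[\frac1n\sum_{i=1}^n\varphi(\xi_i)\,\Big|\,X(nt)\Big].
\]
Rosenthal's inequality \cite{Ros} bounds $\ER(\sum U_i)^r$, for independent $U_i\ge0$, by $(\sum\ER U_i)^r+\sum\ER U_i^r$ times a constant depending on $r$. It yields
\begin{equation}\label{eq:fw}
\big\|\ER[\phi\mid X(nt)]\big\|_r\le C_r\big(\|\phi\|_1+n^{-1/q}\|\phi\|_r\big).
\end{equation}
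Now let $H\ge0$ be a function of $X(nt)$ and let $\|\phi\|_r=1$. The variable $\phi':=\phi\mathbf 1_{\{\phi>n^{1/r}\}}$ has $\|\phi'\|_1\le n^{-1/q}$. Thus (\ref{eq:fw}) gives $\ER[\phi'H]\le2C_rn^{-1/q}\|H\|_q$, while $\ER[(\phi-\phi')H]\le n^{1/r}\|H\|_1$. By duality,
\begin{equation}\label{eq:bw}
\big\|\ER[H\mid X(t)]\big\|_q\le n^{1/r}\|H\|_1+2C_rn^{-1/q}\|H\|_q .
\end{equation}

\step{2nd Step: iteration.}
In (i) it suffices to treat large $r$, so in both parts we may assume $1/q>\theta$. Fix $n\ge2$ with $2C_rc_0^{-1}n^{\theta-1/q}\le1/2$.

For (i), put $R(t):=\|\phi_{s,t}\|_r/p(s,t)$. On $[s',ns']$ we have $R\le c_0^{-2}n^\theta$. For $t\ge s'$, the Markov property gives $\phi_{s,nt}\le\ER[\phi_{s,t}\mid X(nt)]$, and $p(s,nt)\ge c_0n^{-\theta}p(s,t)$ by assumption. So (\ref{eq:fw}) yields $R(nt)\le C+R(t)/2$, and $R$ is bounded.

The first assertion of (ii) follows from (\ref{eq:ass}). For the second, fix $T$ and put $R(t):=\|H_{t,T}\|_q/p(t,T)$ for $1\le t\le T$. If $nt\ge T$, then $R(t)\le c_0^{-1}n^\theta$. Otherwise $H_{t,T}\le\ER[H_{nt,T}\mid X(t)]$ and $p(t,T)\ge c_0n^{-\theta}p(nt,T)$. So (\ref{eq:bw}) yields $R(t)\le C+R(nt)/2$, and $R$ is bounded uniformly in $T$.
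\end{proof}

We record a consequence. Assume (\ref{eq:H}), and choose $q\in(1,1/\theta)$ and then $r$ so large that $\kappa:=1-1/q-1/r>0$. Let $s\vee1\le t\le T$ and $E\in\sigma(X(t))$. H\"older's inequality, Lemma \ref{lem:holder} and (\ref{eq:ass}) give
\begin{equation}\label{eq:ui}
\PRO(E\mid A(s,T))=\frac{\ER[\phi_{s,t}H_{t,T};E]}{p(s,T)}\le C\,\PRO(E)^\kappa .
\end{equation}

\subsection{Loss of memory}

\begin{proof}[Proof of Lemma \ref{lem:memory}]
Write $\PRO^*:=\PRO(\,\cdot\mid A(s,u))$ and let $\chi:\mathbb R\to[0,1]$ be nonincreasing. For $v\in[t,u]$ put
\[
k_v(y):=\ER\big[\chi(y+X(u-v));\ y+X(v'-v)\le f(v'),\ v<v'\le u\big].
\]
This function is nonincreasing, and $0\le k_v\le h_{v,u}$. Put $N_v:=k_v(X(v))/H_{v,u}\in[0,1]$, with $0/0:=0$. Under $\PRO^*$, the process $N$ is the martingale $\ER^*[\chi(X(u))\mid\FF_v]$. The main task is to prove that
\begin{equation}\label{eq:var}
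\Var^*(N_t)\to0,\quad\text{as }u/t\to\infty,\quad\text{uniformly in }s,\ t\text{ and }\chi .
\end{equation}

Let $n$ be a large integer and $u\ge n^nt$. Martingale increments are orthogonal, so there is a $v\in\{t,nt,\dots,n^{n-1}t\}$ such that, with $w:=nv$,
\begin{equation}\label{eq:quiet}
\ER^*(N_w-N_v)^2\le1/n .
\end{equation}
Let $X'$ be an independent copy of $X$ on $[0,v]$, continued after $v$ with the increments of $X$. Primes refer to $X'$. The pair $(X,X')$ is exchangeable. Put
\[
B:=A(s,w)\cap A'(s,w),\qquad\Pi:=\PRO\big(A(s,u)\cap A'(s,v)\big)=p(s,u)\,p(s,v).
\]

\step{1st Step: at time $w$ the two copies have almost the same future.}
We show that every nonincreasing $k$ with $0\le k\le h_{w,u}$ satisfies
\begin{equation}\label{eq:same}
\ER\big[\,|k(X(w))-k(X'(w))|;B\,\big]\le Cn^{-\kappa/16}\,\Pi .
\end{equation}
By symmetry it suffices to integrate over $\{X(w)\le X'(w)\}$. Choose $x$ with $G(x)=n^{-1/2}/v$, which is possible once $n^{-1/2}\le G(1)$. Put $L:=n^{1/16}p(w,u)$ and
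\[
F:=\{|X(v)-m_xv|>x/2\}\cup\{|X'(v)-m_xv|>x/2\}\cup\{H_{w,u}>L\}.
\]
By (\ref{eq:trunc}) and Markov's inequality, each of these three events has probability at most $4n^{-1/16}$. On $F$ we bound the integrand by $H_{w,u}$. By (\ref{eq:ui}), this contributes at most
\[
\PRO\big(A(s,u)\cap A'(s,v)\cap F\big)\le Cn^{-\kappa/16}\,\Pi .
\]
Off $F$ the integrand is at most $D:=\bar k(X(w))-\bar k(X(w)+x)$, where $\bar k:=k\wedge L$. We have $0\le D\le L$. Integrating over the level sets of $\bar k$ and using (\ref{eq:conc}), we get $\ER D\le LQ(X(w),x)\le CLn^{-1/4}$. Hence this part contributes at most
\[
p(s,v)\,\|\phi_{s,w}\|_2\|D\|_2\le Cp(s,v)\,p(s,w)\,Ln^{-1/8}\le Cn^{-1/16}\,\Pi ,
\]
by Lemma \ref{lem:holder} and (\ref{eq:ass}). This proves (\ref{eq:same}).

\step{2nd Step: if both copies survive, then $N_v$ is close to $N_v'$.}
Put $\psi:=N_v-N'_v\in[-1,1]$ and $\hat B:=A(s,u)\cap A'(s,u)$. The Markov property at time $w$ gives
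\[
\ER[\psi\,k_w(X(w));B]=\ER[\psi N_w;B\cap A(w,u)].
\]
Since $A'(s,v)$ is independent of $X$, (\ref{eq:quiet}) shows that replacing $N_w$ by $N_v$ changes the right-hand side by at most $n^{-1/2}\Pi$. Given both paths up to time $w$, the events $A(w,u)$ and $A'(w,u)$ are nested. Therefore
\[
\PRO\big((B\cap A(w,u))\setminus\hat B\big)=\ER[(H_{w,u}-H'_{w,u})^+;B],
\]
which is bounded by (\ref{eq:same}). Altogether,
\[
\big|\ER[\psi\,k_w(X(w));B]-\ER[\psi N_v;\hat B]\big|\le Cn^{-\kappa/16}\,\Pi .
\]
The same holds with $X'(w)$ and $N'_v$ in place of $X(w)$ and $N_v$. Subtracting and applying (\ref{eq:same}) to $k_w$, we obtain
\begin{equation}\label{eq:psi}
\ER[\psi^2;\hat B]\le Cn^{-\kappa/16}\,\Pi .
\end{equation}

\step{3rd Step: proof of (\ref{eq:var}).}
Write $H:=H_{v,u}$, $H':=H'_{v,u}$ and $B_0:=A(s,v)\cap A'(s,v)$. Independence up to time $v$ and nestedness after time $v$ give
\[
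2\Var^*(N_v)=\frac{\ER[\psi^2HH';B_0]}{p(s,u)^2},\qquad\ER[\psi^2;\hat B]=\ER[\psi^2(H\wedge H');B_0].
\]
Let $K:=n^{\kappa/32}$. On $\{H\vee H'\le Kp(v,u)\}$ we use $HH'\le Kp(v,u)(H\wedge H')$, then (\ref{eq:psi}), and then $p(v,u)\Pi\le p(s,u)^2$. On the complement we use $\psi^2\le1$ and (\ref{eq:ui}). This yields
\[
2\Var^*(N_v)\le CKn^{-\kappa/16}+2\,\PRO^*\big(H>Kp(v,u)\big)\le CK^{-1}+CK^{-\kappa}.
\]
Since $\Var^*(N_t)\le\Var^*(N_v)$, we have proved (\ref{eq:var}).

\step{4th Step: conclusion.}
On $\FF_u$, the density of $\PRO(\,\cdot\mid A(s,T))$ with respect to $\PRO^*$ is $U:=H_{u,T}\,p(s,u)/p(s,T)$. It is a nonincreasing function of $X(u)$, and $\ER U\le1$ by (\ref{eq:ass}). For $\ell>1$, the bound (\ref{eq:ui}) gives
\[
\ER^*[U;U>\ell]=\PRO(U>\ell\mid A(s,T))\le C\ell^{-\kappa}.
\]
Take $\chi(X(u)):=(U/\ell)\wedge1$. For $E\in\FF_t$ we obtain
\[
\big|\PRO(E\mid A(s,T))-\PRO^*(E)\big|=\big|\operatorname{Cov}^*(U,\mathbf 1_E)\big|\le\ell\,\Var^*(N_t)^{1/2}+C\ell^{-\kappa}.
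\]
Choosing first $\ell$ and then $\Lambda$ proves (\ref{eq:tv}).

Finally, put $V:=\phi_{0,t}/p(t)$. For every $T\ge t$,
\[
\ER[V\mid A(t,T)]=\frac{p(T)}{p(t)\,p(t,T)}\ge1,\qquad\ER[V^2\mid A(t,T)]=\frac{\ER[V^2H_{t,T}]}{p(t,T)}\le C,
\]
where the last bound follows from H\"older's inequality and Lemma \ref{lem:holder}. By (\ref{eq:tv}) with $s=t$ and the Cauchy--Schwarz inequality, the conditional means of $V$ given $A(t,T)$ and given $A(t,u)$ differ by at most $C\sqrt\eta$. Their quotient is the expression in (\ref{eq:local}), so (\ref{eq:local}) follows after enlarging $\Lambda$.
\end{proof}

\subsection{Reduction to finitely many times}

The proof below separates small and large jumps and controls the small ones by the concentration function. This device goes back to Kolmogorov \cite{Kol}.

\begin{proof}[Proof of Lemma \ref{lem:window}]
Fix $\lambda>1$ and $\eta>0$. In the first three steps we find a $\delta>0$ such that, for all large $t$, there is a finite set $S\subseteq(t,\lambda t]$ whose points are more than $\delta t$ apart and which satisfies
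\begin{equation}\label{eq:finite}
\PRO\big(X(s)\le f(s),\ s\in S\big)\le p(t,\lambda t)+2\eta .
\end{equation}
If $f$ is unbounded below on $(t,\lambda t]$, a single point suffices. So we assume that it is bounded below there.

\step{1st Step: the small jumps.}
Let $K\ge1$ and choose $x$ with $G(x)=K/t$. Write $X(s)=m_xs+M(s)+J(s)$ as in Section \ref{sec:intro}. Subtracting $m_xs$ from the process and from the boundary, we may assume $m_x=0$. Divide $(t,\lambda t]$ into $N\ge\lambda K$ intervals $I_1,\dots,I_N$ of equal length $\ell$, so that $\ell G(x)\le\lambda K/N\le1$. Put $w:=K^{3/8}x$ and choose $s_j\in I_j$ with $f(s_j)\le\inf_{I_j}f+w$.

We have $\ER M(\ell)^4\le3(\ell x^2G(x))^2+\ell x^4G(x)\le4x^4\ell G(x)$. By Doob's inequality, the probability that $M$ oscillates by more than $w$ on some $I_j$ is at most $64\lambda K^{-1/2}$. The probability that $J$ jumps twice in some $I_j$ is at most $\lambda^2K^2/N$. Let
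\[
V:=\{s\in(t,\lambda t]:X(s)>f(s)+2w\}.
\]
By (\ref{eq:shift}) and (\ref{eq:conc}), $\PRO(V=\emptyset)\le p(t,\lambda t)+CK^{-1/8}$.

Suppose that $X(s_j)\le f(s_j)$ for all $j$ and that all oscillations of $M$ are at most $w$. Then $V$ meets only intervals in which $J$ jumps. Let $E$ be the event that $V$ is nonempty, that it meets only such intervals, and that no interval contains two jumps of $J$.

\step{2nd Step: the large jumps.}
We show that $\PRO(E)\le2\lambda K/N$. On $E$ there is a jump of $J$, at a time $\tau$ and of a size $y$, whose interval $I(\tau)$ meets $V$. Let $X^\circ$ be the path with this jump removed, and let $U$ be the union of the intervals containing no other jump of $J$. The sets
\[
V^-:=\{s\in U:X^\circ(s)>f(s)+2w\},\qquad V^+:=\{s\in U:X^\circ(s)+y>f(s)+2w\}
\]
depend only on $X^\circ$ and $y$. The set
\[
V\cap U=\big(V^-\cap(t,\tau)\big)\cup\big(V^+\cap[\tau,\lambda t]\big)
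\]
is nonempty and contained in $I(\tau)$. Hence $I(\tau)$ is either the first interval that meets $V^-$ or the last interval that meets $V^+$. So $X^\circ$ and $y$ confine $\tau$ to a set of length at most $2\ell$. The Mecke equation \cite[Theorem 4.1]{LP} for the jumps of $J$ now gives $\PRO(E)\le2\ell\,\nu(\{|y|>x\})\le2\lambda K/N$.

Choosing first $K$ and then $N$ large, we conclude that
\[
\PRO\big(X(s_j)\le f(s_j),\ 1\le j\le N\big)\le p(t,\lambda t)+\eta .
\]

\step{3rd Step: separating the times.}
Let $t<s<s'\le s+\delta t$ and choose $x'$ with $G(x')=\delta^{-2/3}/t$. By (\ref{eq:trunc}), we have $|X(s')-X(s)-m_{x'}(s'-s)|\le x'$ outside an event of probability $4\delta^{1/3}$. Of the two times, keep the one at which $f(v)-m_{x'}v$ is smaller. Outside the exceptional event, the constraint can hold at the kept time and fail at the other only if $|X(s)-f(s)|\le x'$. By (\ref{eq:conc}), dropping the other time therefore costs at most $C\delta^{1/3}$. After at most $N$ such deletions the remaining $s_j$ are more than $\delta t$ apart. For small $\delta$ this proves (\ref{eq:finite}).

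\step{4th Step: comparison.}
Put $\tilde Y(s):=\beta(t)Y(s)+\mu(t)s$ and $\tilde g(s):=\beta(t)g(s)+\mu(t)s$. Replace the increments of $\tilde Y$ between consecutive points of $S\cup\{0\}$ by those of $X$, one at a time. Given the other increments, staying below $\tilde g$ on $S$ restricts the exchanged increment to a half-line. There are at most $N$ increments, and their lengths lie in $[\delta t,\lambda t]$. Thus (\ref{eq:E1}) gives
\[
p^Y_g(t,\lambda t)\le\PRO\big(\tilde Y(s)\le\tilde g(s),\ s\in S\big)\le\PRO\big(X(s)\le\tilde g(s),\ s\in S\big)+o(1).
\]
Replacing $\tilde g$ by $f$ costs at most $\sum_{s\in S}|\PRO(X(s)\le\tilde g(s))-\PRO(X(s)\le f(s))|$. This is $o(1)$ by (\ref{eq:E1}) and (\ref{eq:E2}). With (\ref{eq:finite}) we obtain $p^Y_g(t,\lambda t)\le p^X_f(t,\lambda t)+2\eta+o(1)$. Since $\eta$ is arbitrary and the two pairs can be interchanged, the lemma follows.
\end{proof}

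\subsection{The effect of one large jump}

\begin{proof}[Proof of Lemma \ref{lem:jump}]
If $W+J$ survives up to time $T$, then $W$ survives up to $T$ or until the first jump of $J$, whichever comes first. The time of that jump has a density bounded by $\eps$, and the upper bound follows.

For the lower bound, (\ref{eq:trunc}) shows that $\sup_{s\le T}|W(s)-m_xs|\le x/2$ outside an event of probability at most $a/2$. Since $\PRO(W(s)\le f(s))\ge a$, this forces $f(s)\ge m_xs-x/2$ for all $s\in(0,T]$. Hence the event $E:=\{W(s)\le f(s)+x,\ 0<s\le T\}$ has probability at least $1/2$.

The event that $J$ has exactly one jump in $(0,T]$, at a time in $\dd s$ and with size in $(-\infty,-x]$, has probability $\eps'e^{-\eps T}\dd s$. In that case $W+J$ survives up to $T$ if $E$ occurs and $W$ survives up to $s$. By association this has probability at least $p^W(s)/2$. Integration over $s$ completes the proof.
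\end{proof}

\end{document}
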